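\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Subinvariant Vectors and Time-Delayed Networks]{Subinvariant Vectors and Stability of Time-Delayed Dynamical Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bunimovich and Webb proved that a dynamical network with non-distributed delays has a stability matrix of spectral radius less than one exactly when its undelayed version has one. We give a short proof of this theorem, for arbitrary complete metric state spaces. The proof moves a vector satisfying $0\leq u\leq Mu$ from one network to the other, by copying its entries in one direction and discarding the copies in the other. The only spectral fact it needs is that $M^k\to0$ when $\rho(M)<1$. Their theorems on network restrictions follow in the same way.
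\end{abstract}

\section{Introduction}
Signals in a network take time to travel, and the resulting delays can destroy an attracting equilibrium. One would therefore like a stability criterion that can be checked without knowing the delays. For the dynamical networks of \cite{AB07} a natural candidate is the criterion of \cite{BW12}: some \emph{stability matrix}, i.e.\ matrix of Lipschitz constants, has spectral radius less than one. Networks with this property are now called \emph{intrinsically stable} \cite{RW}.

The main theorem of Bunimovich and Webb \cite[theorem 4.4]{BW} says that this criterion does not see the delays, provided they are non-distributed, meaning that each element reads at most one state of any given element. Their proof changes one delay by one time step and proceeds by induction. Each step is controlled by the Perron--Frobenius theorem, a Schur complement, the continuity of eigenvalues, the strict monotonicity of the spectral radius, and a decomposition into strongly connected components. The theorem was later extended to time-varying and stochastic delays \cite{RW,CMRW}. A recent version of the underlying matrix statement, for block companion matrices, is obtained by isoradial reduction in \cite[lemma 5.2]{LW}.

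Closely related facts are older. Convergence under delays with the same spectral condition is classical for asynchronous iterations \cite{CM,Baudet}, and the stability of a positive linear system is known not to depend on its delays \cite{HC,Bus}. The shortest route we know from that literature \emph{certifies} $\rho(M)<1$ by a vector $v>0$ with $Mv<v$. One has to construct $v$, by a Neumann series or from a Perron vector. One then has to adjust it along every delay line, because a coordinate that merely stores another turns the strict inequality into an equality.

In this paper we work with the \emph{obstruction} to $\rho(M)<1$, which is a nonzero vector with $0\leq u\leq Mu$. This removes both steps. The absolute value of an eigenvector supplies the obstruction, and since the inequality is not strict, its entries can be copied along the delay lines unchanged. All delays are handled at once, and no Perron--Frobenius theory, determinant, matrix inverse or choice of weights is involved.

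The test itself (lemma \ref{test}) is not new. It is a form of the Collatz--Wielandt characterization of the spectral radius \cite[section 8.3]{HJ}, and it is the linear case of the small-gain condition in \cite{DRW}. The matrices we compare are also those of \cite{BW,RW}. Our contribution is only the argument that compares them.

The paper is arranged as follows. Sections 2 and 3 fix the definitions for networks without and with delays. Section 4 states and proves the main theorem. Section 5, which is not needed for that proof, treats network restrictions. No result of \cite{BW} is assumed, and its statements are numbered as in the arXiv version.

\section{Dynamical Networks and Global Stability}
Let $Y$ be a nonempty closed subset of a finite product of complete metric spaces $(X_\alpha,d)$, with the maximum metric. A \emph{dynamical network} $(\cF,Y)$ is a continuous map $\cF:Y\to Y$ in which each component $\cF_\alpha$ is a function of a specified set of coordinates, called its \emph{variables}. For $x,y\in Y$ let
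$$D(x,y)=\big(d(x_\alpha,y_\alpha)\big)_\alpha$$
be the vector of coordinate distances. Inequalities between vectors and absolute values of vectors are taken entrywise, and $\rho$ denotes the spectral radius.

\begin{definition}\label{stab}
A nonnegative matrix $M$ is a \emph{stability matrix} of $(\cF,Y)$ if $M_{\alpha\beta}=0$ whenever $\beta$ is not a variable of $\cF_\alpha$, and
$$D\big(\cF(x),\cF(y)\big)\leq M\,D(x,y)\quad\text{for all } x,y\in Y.$$
The network is \emph{intrinsically stable} if it has a stability matrix with $\rho(M)<1$.
\end{definition}

\begin{remark}
In \cite{BW} a network is a composition $F\circ\varphi$ of an interaction and local dynamics, and definition \ref{stab} corresponds to regarding it as a network without local dynamics. This is how delayed networks are treated there, and it is the kind of matrix that the proof there produces for the undelayed network. The matrices $\Lambda^T\mathrm{diag}[L_1,\dots,L_n]$ of \cite{BW}, formed from Lipschitz bounds for $F$ and $\varphi$ separately, also satisfy definition \ref{stab}, by composing the two bounds. They are therefore allowed in all our hypotheses. They cannot be demanded in the conclusions: on $\mathbb{R}$, the maps $\varphi(x)=\max(x,0)$ and $F(x)=\min(x,0)$ have composition $0$, while $\Lambda L\geq1$.
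\end{remark}

We use the standard fact that $M^k\to0$ if $\rho(M)<1$ \cite[theorem 5.6.12]{HJ}. It gives the following result of \cite{BW12}.

\begin{proposition}\label{banach}
An intrinsically stable network has a globally attracting fixed point.
\end{proposition}

\begin{proof}
We have $D(\cF^k(x),\cF^k(y))\leq M^kD(x,y)$ with $M^k\to0$, so some iterate of $\cF$ is a contraction. This iterate has a unique fixed point $x^*$. It also fixes $\cF(x^*)$, so $\cF(x^*)=x^*$. Now take $y=x^*$ in the inequality.
\end{proof}

\section{Time-Delayed Dynamical Networks}
Let $\cI=\{1,\dots,n\}$ and $X=\prod_{i\in\cI}X_i$. We take each $X_i$ to have at least two points; remark \ref{minor} removes this assumption. A \emph{time-delayed dynamical network} is a continuous map $\cH:X^T\to X$, whose orbits satisfy
$$x^{k+1}=\cH(x^k,\dots,x^{k-T+1}).$$
The component $\cH_j$ is a function of the variables $x_i^{k-m}$ with $(i,m)$ in a given set $\cI^j\subseteq\cI\times\{0,\dots,T-1\}$.

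\begin{definition}
The network $\cH$ is \emph{non-distributed} if for all $i,j\in\cI$ there is at most one $m$ with $(i,m)\in\cI^j$. The \emph{undelayed network} $(\cU,X)$ of $\cH$ is
$$\cU(x)=\cH(x,\dots,x),$$
where the variables of $\cU_j$ are the indices $i$ that occur in $\cI^j$.
\end{definition}

As in \cite{BW}, past states are stored in extra coordinates. For each $j\in\cI$ and $(i,m)\in\cI^j$, introduce a chain of new coordinates $(i,j;\ell,m)$, $1\leq\ell\leq m$, with values in $X_i$, and set $(i,j;0,m)=i$. We call these coordinates, and $i$ itself, the \emph{copies} of $i$. Let $\cJ$ consist of $\cI$ and all new coordinates. The letter $\delta=(i,j;\ell,m)$ always denotes a new coordinate, and $\delta^-=(i,j;\ell-1,m)$ is its predecessor. Define a map $\cN$ by
\begin{align*}
\cN_j(z)&=\cH_j \text{ with each variable } x_i^{k-m} \text{ replaced by } z_{(i,j;m,m)},\\
\cN_\delta(z)&=z_{\delta^-}.
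\end{align*}
It acts on the closed invariant set $X_\cH$ of points at which coordinates with the same $i$ and $\ell$ agree.

\begin{definition}
A \emph{stability matrix} of $\cH$ is a stability matrix of $(\cN,X_\cH)$. The network $\cH$ is \emph{intrinsically stable} if $(\cN,X_\cH)$ is.
\end{definition}

If $x$ is a point or real vector indexed by $\cI$, let $\hat x$, indexed by $\cJ$, have the value $x_i$ at every copy of $i$. For $x,y\in X$ we have $\hat x,\hat y\in X_\cH$ and
\begin{equation}\label{hat}
\cU(x)=\cN(\hat x)|_\cI,\qquad D(\hat x,\hat y)=\widehat{D(x,y)}.
\end{equation}

\section{Removing Time-Delays}

\subsection{Delayed and Undelayed Networks}
The main theorem of \cite{BW} is the last sentence of the following statement.

\begin{theorem}\label{main}
Let $\cH$ be a time-delayed dynamical network with undelayed network $\cU$.
\begin{enumerate}
\item[(a)] If $\cH$ is intrinsically stable, then so is $\cU$.
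\item[(b)] If $\cH$ is non-distributed and $\cU$ is intrinsically stable, then so is $\cH$.
\end{enumerate}
In particular, a non-distributed network has a stability matrix of spectral radius less than one if and only if its undelayed network does.
\end{theorem}

Its dynamical consequence contains theorem 4.2 and corollary 2 of \cite{BW}.

\begin{corollary}\label{dyn}
Under the hypothesis of either (a) or (b), $\cU$ has a fixed point that attracts every orbit of $\cU$ and every orbit of $\cH$.
\end{corollary}

\begin{proof}
By theorem \ref{main} and proposition \ref{banach}, both $\cU$ and $\cN$ have globally attracting fixed points. If $x^*$ is that of $\cU$, then $\cN$ fixes $\widehat{x^*}$, which must therefore be the attracting point of $\cN$. Every orbit $x^k$ of $\cH$ is the restriction to $\cI$ of an orbit of $\cN$, namely the one with $z^k_{(i,j;\ell,m)}=x_i^{k-\ell}$. Hence $x^k\to x^*$.
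\end{proof}

The theorem concerns stability matrices, as does the formal statement in \cite{BW}. Global attractivity alone is not preserved, even by non-distributed delays.

\begin{example}
On $\mathbb{R}^2$ let $x_j^{k+1}=\frac12(x_1^{k-1}-x_2^k)$ for $j=1,2$. This network is non-distributed and has the periodic orbit $x^k=(-1)^k(1,1)$, although $\cU\circ\cU=0$. The smallest stability matrix of $\cU$ has all entries $\frac12$, so its spectral radius is exactly one.
\end{example}

\subsection{Proving Theorem \ref{main}}

\begin{lemma}\label{test}
A nonnegative square matrix $M$ has $\rho(M)<1$ if and only if $0\leq u\leq Mu$ implies $u=0$.
\end{lemma}

\begin{proof}
If $\rho(M)<1$ and $0\leq u\leq Mu$, then $u\leq M^ku\to0$. If $\rho(M)\geq1$, choose $v\neq0$ with $Mv=\lambda v$ and $|\lambda|\geq1$. Then $|v|\leq|Mv|\leq M|v|$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(a)]
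Let $A$ be a stability matrix of $\cN$ with $\rho(A)<1$. Define $B$ by
$$Bu=(A\hat u)|_\cI.$$
Thus $B_{ji}$ is the sum of $A_{j\beta}$ over the copies $\beta$ of $i$, and vanishes unless $i$ is a variable of $\cU_j$. By \eqref{hat},
$$D\big(\cU(x),\cU(y)\big)\leq\big(A\,D(\hat x,\hat y)\big)|_\cI=B\,D(x,y),$$
so $B$ is a stability matrix of $\cU$. Also $A_{\delta\delta^-}\geq1$, as one sees by evaluating $\cN_\delta(z)=z_{\delta^-}$ at two points $\hat x,\hat y$ that differ at $\delta^-$.

Suppose $0\leq u\leq Bu$. Then $\hat u\leq A\hat u$: in the rows $j\in\cI$ this is the assumption, and in a row $\delta$ it holds because $\hat u_\delta=\hat u_{\delta^-}\leq(A\hat u)_\delta$. By lemma \ref{test} applied to $A$, we get $u=0$. By the same lemma, $\rho(B)<1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(b)]
For $z$ indexed by $\cJ$, let $z^{[j]}$ list the values that element $j$ reads. That is, $z^{[j]}_i=z_{(i,j;m,m)}$ if $(i,m)\in\cI^j$, and $z^{[j]}_i=z_i$ if there is no such $m$. This is well defined because $\cH$ is non-distributed, and
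$$\cN_j(z)=\cU_j(z^{[j]}).$$
Let $B$ be a stability matrix of $\cU$ with $\rho(B)<1$. Define $A$ by
$$(Aw)_j=(Bw^{[j]})_j,\qquad (Aw)_\delta=w_{\delta^-}.$$
Each row of $A$ is supported on the variables of the corresponding component of $\cN$, and
$$d\big(\cN_j(z),\cN_j(z')\big)\leq\big(B\,D(z,z')^{[j]}\big)_j=\big(A\,D(z,z')\big)_j.$$
In the rows $\delta$ the corresponding bound is an equality. So $A$ is a stability matrix of $\cN$.

Suppose $0\leq w\leq Aw$, and let $u=w|_\cI$. The rows $\delta$ say that $w_\delta\leq w_{\delta^-}$, so $w\leq\hat u$. Hence $w^{[j]}\leq u$, and
$$u_j\leq(Bw^{[j]})_j\leq(Bu)_j\quad\text{for all } j\in\cI.$$
By lemma \ref{test} applied to $B$, we get $u=0$, and so $w=0$. By the same lemma, $\rho(A)<1$.
\end{proof}

\begin{remark}\label{minor}
The only property of $X_\cH$ used above is that it contains the points $\hat x$. The proof is therefore unchanged if $\cN$ acts on the full product of its coordinate spaces.

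The assumption that $X_i$ has two points was used only to get $A_{\delta\delta^-}\geq1$. If $X_i$ is a single point, replace row $i$ of $B$ by zero in part (a). Then $B$ is still a stability matrix. Moreover $0\leq u\leq Bu$ forces $u_i=0$, so $\hat u\leq A\hat u$ holds trivially at the copies of $i$.
\end{remark}

\section{Restrictions of Dynamical Networks}

\subsection{Restricted Networks}
The graph of a network $(\cF,X)$ has an edge $i\to j$ when $i$ is a variable of $\cF_j$. Let $S\subseteq\cI$ be a nonempty set that meets every cycle, loops included. The complete structural sets of \cite{BW} have this property. A \emph{branch} is a walk of positive length with both ends in $S$ and no interior vertex in $S$. The set $S$ is \emph{basic} if for all $i,j\in S$ there is at most one branch from $i$ to $j$.

Order $\cI\setminus S$ so that every edge between its vertices points forward. For $y\in\prod_{i\in S}X_i$ define $g(y)\in X$ recursively in this order by
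$$g(y)_i=y_i\quad(i\in S),\qquad g(y)_i=\cF_i(g(y))\quad(i\notin S).$$
The \emph{restriction} of $\cF$ to $S$ is the network $\cR(y)=\cF(g(y))|_S$. When $\cR_j$ is written out as a nested formula in the components of $\cF$, the occurrences of $y_i$ correspond to the branches from $i$ to $j$.

The \emph{expansion} of $\cF$ has the coordinates $S$ and, for each branch with $m$ interior vertices, a chain of $m$ new copies of its initial vertex. Each new coordinate takes the value of its predecessor. The component $j\in S$ is the formula for $\cR_j$, with each occurrence of $y_i$ read from the end of the chain of its branch.

Together with proposition \ref{banach}, the next result gives theorems 6.2, 6.4 and 6.5 of \cite{BW}.

\begin{theorem}\label{restr}
Let $\cR$ be the restriction of $\cF$ to $S$.
\begin{enumerate}
\item[(a)] If $\cF$ is intrinsically stable, then so is $\cR$.
\item[(b)] If $S$ is basic and $\cR$ is intrinsically stable, then $\cF$ has a globally attracting fixed point.
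\item[(c)] If $S$ is basic, then the expansion is intrinsically stable if and only if $\cR$ is.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{restr}}

\begin{proof}
(a) Let $A$ be a stability matrix of $\cF$ with $\rho(A)<1$. Applying the construction of $g$ to the linear map $A$ gives a nonnegative matrix $G$ with $(Gu)|_S=u$ and $(Gu)_i=(AGu)_i$ for $i\notin S$. Induction along the order gives $D(g(y),g(y'))\leq G\,D(y,y')$. So $Bu=(AGu)|_S$ defines a stability matrix of $\cR$; note that $B_{ji}=0$ if there is no branch from $i$ to $j$. If $0\leq u\leq Bu$, then $0\leq Gu\leq AGu$. By lemma \ref{test}, $Gu=0$ and hence $u=0$. Thus $\rho(B)<1$.

(b) Let $m_{ij}$ be the number of interior vertices of the branch from $i$ to $j$, when it exists. Let $\cH_j$ be $\cR_j$ with $y_i$ replaced by $x_i^{k-m_{ij}}$. Then $\cH$ is a non-distributed network whose undelayed network is $\cR$.

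Take any orbit $x^k$ of $\cF$, any $j\in S$ and any $k\geq n$. In $x_j^{k+1}=\cF_j(x^k)$, substitute $x_i^{t}=\cF_i(x^{t-1})$ repeatedly for the coordinates $i\notin S$. Each interior vertex of a branch moves the time back by one step, so the result is $\cH_j$. Hence $x^k|_S$ is eventually an orbit of $\cH$. By corollary \ref{dyn} it converges to the unique fixed point $y^*$ of $\cR$. Continuity and induction along the order give $x^k\to g(y^*)$, and $g(y^*)$ is fixed by $\cF$.

(c) The expansion is the map $\cN$ of this network $\cH$, acting on the full product. Apply theorem \ref{main} and remark \ref{minor}.
\end{proof}

\section{Concluding Remarks}
Both directions of theorem \ref{main} come from one observation: a coordinate that only stores another can neither create nor destroy a nonzero solution of $0\leq u\leq Mu$. The absence of distributed delays plays no part in this spectral comparison. It is used only to write $\cN_j(z)=\cU_j(z^{[j]})$, which turns a Lipschitz bound for the undelayed network into one for the delayed network.

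For the same reason, the proof of theorem \ref{restr}(b) needs only that all branches with the same initial and terminal vertices have the same length. This covers the ring in \cite[example 7]{BW}, where two branches of length two lead from each vertex of $S$ back to itself.

\end{document}
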